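\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[square,numbers,sort&compress]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{A short proof of L\'{e}vy's martingale characterization of
$G$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We give a short proof of the theorem of Hu, Ji and Liu that
characterizes $G$-Brownian motion among symmetric martingales, in any dimension
and for possibly degenerate $G$. The best deterministic upper and lower bounds
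for the conditional law of an increment are a subsolution and a supersolution
of the $G$-heat equation, so they coincide. No regularity theory and no
enlargement of the space are needed. The same argument applies to
$\tilde{G}$-Brownian motion, and gives the two reflection principles together.

\section{Introduction}

To describe uncertain volatility, Peng \cite{P07,P08} built a sublinear
expectation, and a process called $G$-Brownian motion, from the equation
\begin{equation}
\partial_{t}u-G(D_{x}^{2}u)=0,\quad u(0,x)=\varphi(x), \label{heat}
\end{equation}
where $G$ is a monotonic sublinear function on symmetric matrices. Replacing
$G$ by a monotonic function $\tilde{G}$ that is only dominated by $G$ leads to
$\tilde{G}$-Brownian motion \cite{P10}. As in L\'{e}vy's classical theorem, one
would like to recognize these processes from the first two conditional moments
of their increments.

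For one-dimensional martingales on a nondegenerate $G$-expectation space this
was done by Xu and Zhang \cite{XZ09,XZ10} and by Song \cite{Song}; see also Lin
\cite{Lin}. Guo, Pan and Peng \cite[Proposition 16]{GPP} gave a version for
$G$-It\^{o} processes under a dominated nonlinear expectation. L.-X. Zhang
\cite{Z16,Z19} derived versions on abstract spaces from a functional central
limit theorem, under a different continuity hypothesis. We consider the theorem
of Hu, Ji and Liu \cite[Theorem 4.1]{HJL}, which allows any consistent sublinear
expectation space and any $G$. Their proof expands a solution of (\ref{heat})
along the martingale. To make the solution smooth, they add a small independent
Brownian motion, which requires a new product space for each partition of time.
They then apply the interior $C^{1+\alpha/2,2+\alpha}$ estimate for fully
nonlinear parabolic equations and remove the perturbations.

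In this paper the solution of (\ref{heat}) is never differentiated. Let
$\overline{v}(s,x)$ and $\underline{v}(s,x)$ be the best constants such that
\[
\underline{v}(s,x)\leq\E_{t}[\varphi(x+M_{t+s}-M_{t})]\leq\overline{v}(s,x)
\quad\text{for all }t\geq0.
\]
One Taylor expansion of a test function shows that $\overline{v}$ is a viscosity
subsolution of (\ref{heat}) and that $\underline{v}$ is a supersolution. By
comparison they are equal, and this is the theorem. The expansion needs a
deterministic bound for conditional third moments, while the hypothesis controls
only unconditional ones. A telescoping sum closes this gap (Lemma \ref{third}).
The only analytic tool is the comparison principle, which already underlies the
definition of $G$-Brownian motion. We include an elementary proof of the case
used for the main theorem.

The method has precedents. Costantini and Kurtz \cite{CK} obtain uniqueness for
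linear martingale problems by comparing upper and lower value functions, and
Bayraktar and S\^{\i}rbu \cite{BS} use comparison for verification without
smoothness. We apply this idea to the essential bounds of a nonlinear
conditional expectation. The Taylor expansion is the one by which Peng
\cite{P10} derives (\ref{heat}) when the increments are already known to be
independent and stationary. For the related central limit theorem, the interior
estimate was avoided by Rokhlin \cite{Rok} and by Krylov \cite{Kry}.

Section 2 recalls the $G$-heat equation, and Section 3 sets up consistent
sublinear expectation spaces. Section 4 proves the characterization, and then
its variants for $G$-expectation spaces and for $\tilde{G}$-Brownian motion.
Section 5 deduces the reflection principles of \cite{HJL}.

\section{Preliminaries}

We follow the notation of \cite{P10}. Let $\mathbb{S}(d)$ be the space of
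symmetric $d\times d$ matrices. We write $C_{b.Lip}$ for the bounded Lipschitz
functions, and $C_{b}^{\infty}$ for the smooth functions that are bounded with
all their derivatives. A monotonic sublinear function
$G:\mathbb{S}(d)\rightarrow\R$ has the form
\[
G(A)=\frac{1}{2}\sup_{\gamma\in\Gamma}\tr[\gamma A]
\]
for a compact set $\Gamma$ of nonnegative matrices, which may be singular.

A continuous function $v$ on $[0,\infty)\times\R^{d}$ is a (viscosity)
\emph{subsolution} of the equation in (\ref{heat}) if, for every smooth $\psi$,
\[
\partial_{t}\psi-G(D_{x}^{2}\psi)\leq0
\]
at each local maximum point of $v-\psi$ with $t>0$. For \emph{supersolutions},
take minima and reverse the inequality. A \emph{solution} is both. If $v$ is
bounded, a cutoff shows that it suffices to consider $\psi\in C_{b}^{\infty}$
with $\psi\geq v$ (resp.\ $\psi\leq v$) everywhere and equality at the point in
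question. For $\varphi\in C_{b.Lip}(\R^{d})$, the unique bounded solution of
(\ref{heat}) is denoted by $u^{\varphi}$.

\begin{definition}
\label{defB} A process $B$ with $B_{0}=0$ is a $G$-Brownian motion under a
sublinear expectation $\E$ if $\E[\varphi(B_{t+s}-B_{t})]=u^{\varphi}(s,0)$ for
all $\varphi\in C_{b.Lip}(\R^{d})$, and $B_{t+s}-B_{t}$ is independent from
$(B_{t_{1}},\ldots,B_{t_{n}})$ whenever $t_{1},\ldots,t_{n}\leq t$. Here $Y$ is
independent from $X$ if $\E[\psi(X,Y)]=\E[\E[\psi(x,Y)]_{x=X}]$ for all
$\psi\in C_{b.Lip}$.
\end{definition}

The canonical $G$-Brownian motion $B$, under the $G$-expectation $\E^{G}$, has
moments of all orders and satisfies (see \cite{P10})
\begin{equation}
\E^{G}[\tfrac{1}{2}\langle AB_{s},B_{s}\rangle]=G(A)s. \label{secondB}
\end{equation}

The next result is standard; see \cite{CIL} and \cite[Appendix C]{P10}. For
sublinear $G$ it can be proved by mollification, a device familiar from Krylov's
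work on Bellman equations, and we do so for completeness.

\begin{theorem}[Comparison]
\label{comp} Let $v$ be a subsolution and $w$ a supersolution, both bounded and
uniformly continuous. If $v(0,\cdot)\leq w(0,\cdot)$, then $v\leq w$.
\end{theorem}

\begin{proof}
Suppose first that $w\in C_{b}^{\infty}$, and that $v>w$ at some point with
$t<T$. Put $h=G(I)t+\sqrt{1+|x|^{2}}+(T-t)^{-1}$, so that
$\partial_{t}h>G(I)\geq G(D_{x}^{2}h)$. For small $\varepsilon>0$, the function
$v-w-\varepsilon h$ attains a positive maximum in $(0,T)\times\R^{d}$. At that
point
\[
\partial_{t}w+\varepsilon\partial_{t}h\leq G(D_{x}^{2}w+\varepsilon D_{x}^{2}h)
<\partial_{t}w+\varepsilon\partial_{t}h,
\]
which is absurd. If instead $v\in C_{b}^{\infty}$, test $w$ with
$v-\varepsilon h$ in the same way.

In general, let $P_{r}^{\gamma}$ be convolution with the Gaussian law
$N(0,r\gamma)$, where $\gamma\in\Gamma$. For $f\in C_{b}^{\infty}$, the function
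$(r,x)\mapsto P_{r}^{\gamma}f(x)$ is a subsolution in $C_{b}^{\infty}$.
Approximating $w(t,\cdot)$ uniformly from below by such $f$, we get from the
smooth case
\[
P_{r}^{\gamma}w(t,\cdot)\leq w(t+r,\cdot),\quad t,r\geq0.
\]
This inequality is linear and translation invariant. So it also holds for
$w_{\varepsilon}(t,x)=\int w(t+s,x+y)\rho_{\varepsilon}(s,y)\,ds\,dy$, where
$\rho_{\varepsilon}$ is a mollifier supported in $\{s>0\}$. Differentiation at
$r=0$ gives
$\frac{1}{2}\tr[\gamma D_{x}^{2}w_{\varepsilon}]\leq\partial_{t}w_{\varepsilon}$
for all $\gamma\in\Gamma$. Thus $w_{\varepsilon}\in C_{b}^{\infty}$ is a
supersolution, and the smooth case yields
$v\leq w_{\varepsilon}+\|w-w_{\varepsilon}\|_{\infty}$. Let
$\varepsilon\downarrow0$.
\end{proof}

\section{Consistent sublinear expectation space}

The setting is that of \cite{HJL}. Let
$\R=\mathcal{H}_{0}\subset\mathcal{H}_{t}\subset\mathcal{H}_{s}\subset\mathcal{H}$,
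$t\leq s$, be linear spaces of real functions on a set $\Omega$. Each is assumed
stable under $X\mapsto|X|^{p}$ for $p\geq1$, and under composition with bounded
Lipschitz functions of finitely many variables.

\begin{definition}
A consistent sublinear expectation is a family of monotonic and subadditive maps
$\E_{t}:\mathcal{H}\rightarrow\mathcal{H}_{t}$ such that
\begin{description}
\item[(i)] $\E_{t}[\eta]=\eta$ for $\eta\in\mathcal{H}_{t}$;
\item[(ii)] $\E_{t}[\eta X]=\eta\E_{t}[X]$ for bounded nonnegative
$\eta\in\mathcal{H}_{t}$;
\item[(iii)] $\E_{t}[\E_{s}[X]]=\E_{t}[X]$ for $t\leq s$.
\end{description}
\end{definition}

Write $\E=\E_{0}$. Let $\LL^{p}(\Omega_{t})$ and $\LL^{p}(\Omega)$ be the
completions of $\mathcal{H}_{t}$ and $\mathcal{H}$ for the norm
$\E[|X|^{p}]^{1/p}$. The maps $\E_{t}$ extend by continuity to $\LL^{1}(\Omega)$,
and we work on this \emph{complete consistent sublinear expectation space}. In
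it, $X\leq Y$ means $\E[(X-Y)^{+}]=0$, so inequalities pass to $\LL^{1}$-limits.
By (i) and subadditivity, $\E_{t}[X+\eta]=\E_{t}[X]+\eta$ for
$\eta\in\LL^{1}(\Omega_{t})$.

Let $\pi_{N}$ be the projection onto the Euclidean ball of radius $N$. Then
$\pi_{N}X\rightarrow X$ in $\LL^{p}$ for every random vector $X$ in $\LL^{p}$.
Indeed $|X-\pi_{N}X|^{p}\leq|X|^{p+1}/N$ settles the case of components in
$\mathcal{H}$, and $\pi_{N}$ is $1$-Lipschitz. In particular (ii) extends to
$0\leq\eta\in\LL^{p}(\Omega_{t})$ and $X\in\LL^{q}(\Omega)$ with $1/p+1/q=1$.

Call $Y$ \emph{centered at $t$} if $\E_{t}[Y]=\E_{t}[-Y]=0$. By subadditivity,
these variables form a closed linear subspace of $\LL^{1}(\Omega)$, and adding
one of them does not change $\E_{t}$. By (iii), they are also centered at earlier
times. By (ii) applied to $\eta^{\pm}$, if $Y\in\LL^{q}(\Omega)$ is centered at
$t$, then so is $\eta Y$ for $\eta\in\LL^{p}(\Omega_{t})$.

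We need the following substitution rule, a one-sided form of
\cite[Proposition 3.4]{HJL}.

\begin{lemma}
\label{subst} Let $X\in(\LL^{1}(\Omega_{t}))^{n}$, $Y\in(\LL^{1}(\Omega))^{m}$,
and let $\psi$ and $f$ be bounded and Lipschitz. If $\E_{t}[\psi(x,Y)]\leq f(x)$
for all $x\in\R^{n}$, then $\E_{t}[\psi(X,Y)]\leq f(X)$. The same holds with
$\geq$ in both places.
\end{lemma}

\begin{proof}
Let $L$ be a common Lipschitz constant. For every $x$,
\[
\E_{t}[\psi(X,Y)]\leq\E_{t}[\psi(x,Y)]+L|X-x|\leq f(X)+2L|X-x|.
\]
Take the minimum over a finite $1/N$-net of the ball of radius $N$. The last term
becomes at most $2L(1/N+|X-\pi_{N}X|)$, which tends to $0$ in $\LL^{1}$. The
other inequality is proved in the same way.
\end{proof}

A process $M$ with $M_{t}\in(\LL^{1}(\Omega_{t}))^{d}$ is a \emph{martingale} if
$\E_{t}[M_{t+s}^{i}]=M_{t}^{i}$ for all $i,t,s$. It is \emph{symmetric} if also
$\E[M_{t}^{i}]=-\E[-M_{t}^{i}]$. Throughout we write
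\[
\Delta_{t,s}=M_{t+s}-M_{t}.
\]
For a symmetric martingale the components of $\Delta_{t,s}$ are centered at $t$,
because $\E_{t}[M_{t+s}^{i}]+\E_{t}[-M_{t+s}^{i}]$ is nonnegative and has
expectation at most $0$. Suppose in addition that
$M_{t}\in(\LL^{2}(\Omega_{t}))^{d}$ and that, for some $\kappa>0$,
\begin{equation}
\E_{t}[|\Delta_{t,s}|^{2}]\leq\kappa s\quad\text{for all }t,s\geq0. \label{var}
\end{equation}
The quadratic variation $\langle M\rangle_{t}$ is then defined as the
$\LL^{1}$-limit of $\sum_{i}(M_{t_{i+1}}-M_{t_{i}})(M_{t_{i+1}}-M_{t_{i}})^{T}$
along partitions of $[0,t]$ with vanishing mesh. The limit exists because the
usual It\^{o} estimate makes the sums
$\sum_{i}M_{t_{i}}(M_{t_{i+1}}-M_{t_{i}})^{T}$ Cauchy in $\LL^{2}$.

\begin{definition}
\label{defF} An adapted process $M$ with $M_{0}=0$ is a $G$-Brownian motion with
respect to $(\E_{t})_{t\geq0}$ if
\[
\E_{t}[\varphi(\Delta_{t,s})]=u^{\varphi}(s,0)\quad\text{for all }t,s\geq0,\
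\varphi\in C_{b.Lip}(\R^{d}).
\]
\end{definition}

By Lemma \ref{subst} with $f(x)=\E[\psi(x,\Delta_{t,s})]$, the increment
$\Delta_{t,s}$ of such a process is independent from every
$X\in(\LL^{1}(\Omega_{t}))^{n}$. So $M$ is also a $G$-Brownian motion in the
sense of Definition \ref{defB}.

\section{L\'{e}vy's martingale characterization of $G$-Brownian motion}

Our main goal is the following result, which is \cite[Theorem 4.1]{HJL}. The
wording of condition (1) is discussed in Remark \ref{reading}.

\begin{theorem}
\label{main} Let $G:\mathbb{S}(d)\rightarrow\R$ be monotonic and sublinear. On a
complete consistent sublinear expectation space, let $M$ be a $d$-dimensional
symmetric martingale with $M_{0}=0$. Assume that
\begin{equation}
M_{t}\in(\LL^{3}(\Omega_{t}))^{d}\quad\text{and}\quad
\sup_{t\leq T}\E[|\Delta_{t,\delta}|^{3}]=o(\delta)\ \text{ as }
\delta\downarrow0,\text{ for each }T>0. \label{lind}
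\end{equation}
Then the following are equivalent:
\begin{description}
\item[(1)] $M$ is a $G$-Brownian motion with respect to $(\E_{t})_{t\geq0}$;
\item[(2)] (\ref{var}) holds for some $\kappa$, and
$\frac{1}{2}\tr[A\langle M\rangle_{t}]-G(A)t$ is a martingale for every
$A\in\mathbb{S}(d)$;
\item[(3)] $\frac{1}{2}\langle AM_{t},M_{t}\rangle-G(A)t$ is a martingale for
every $A\in\mathbb{S}(d)$.
\end{description}
\end{theorem}

The proof uses one lemma, which turns (\ref{lind}) into a conditional bound.

\begin{lemma}
\label{third} If a symmetric martingale $M$ satisfies (\ref{var}) and
(\ref{lind}), then for all $t,s\geq0$,
\[
\E_{t}[|\Delta_{t,s}|]\leq(\kappa s)^{1/2},\qquad
\E_{t}[|\Delta_{t,s}|^{3}]\leq3(\kappa s)^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $s>0$. The first bound follows from $2|y|\leq a+|y|^{2}/a$ with
$a=(\kappa s)^{1/2}$. The Hessian of $|x|^{3}$ is at most $6|x|I$, so Taylor's
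formula gives
\[
|x+y|^{3}-|x|^{3}\leq3|x|\langle x,y\rangle+3|x||y|^{2}+|y|^{3}.
\]
Put $t_{i}=t+is/n$, $X_{i}=M_{t_{i}}-M_{t}$ and $Y_{i}=M_{t_{i+1}}-M_{t_{i}}$.
Apply the inequality to $(X_{i},Y_{i})$ and sum over $0\leq i<n$. The left side
telescopes to $|\Delta_{t,s}|^{3}$. The term $|X_{i}|\langle X_{i},Y_{i}\rangle$
is centered at $t_{i}$, hence at $t$. Conditioning at $t_{i}$ gives
$\E_{t}[|X_{i}||Y_{i}|^{2}]\leq(\kappa s)^{1/2}\kappa s/n$. Therefore
\[
\E_{t}[|\Delta_{t,s}|^{3}]\leq3(\kappa s)^{3/2}+\sum_{i<n}\E_{t}[|Y_{i}|^{3}].
\]
By (\ref{lind}), the $\LL^{1}$-norm of the last sum is $n\cdot o(1/n)$, which
tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(2)$\Longleftrightarrow$(3) Put $q(y)=\frac{1}{2}\langle Ay,y\rangle$. The
variable
\[
q(M_{t+s})-q(M_{t})-q(\Delta_{t,s})=\langle AM_{t},\Delta_{t,s}\rangle
\]
is centered at $t$. Hence (3) is equivalent to
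\begin{equation}
\E_{t}[\tfrac{1}{2}\langle A\Delta_{t,s},\Delta_{t,s}\rangle]=G(A)s
\quad\text{for all }t,s\geq0,\ A\in\mathbb{S}(d), \label{quad}
\end{equation}
and it implies (\ref{var}) on taking $A=2I$. Under (\ref{var}), sum the same
identity over a partition of $[t,t+s]$ and let the mesh vanish. This shows that
$q(M_{t+s})-q(M_{t})-\frac{1}{2}\tr[A(\langle M\rangle_{t+s}-\langle M\rangle_{t})]$
is centered at $t$. So the martingale properties in (2) and (3) are equivalent.

(1)$\Longrightarrow$(3) Since $q\circ\pi_{N}\in C_{b.Lip}(\R^{d})$, we have
$\E_{t}[q(\pi_{N}\Delta_{t,s})]=\E^{G}[q(\pi_{N}B_{s})]$. Letting
$N\rightarrow\infty$ and using (\ref{secondB}) gives (\ref{quad}).

(3)$\Longrightarrow$(1) Fix $\varphi\in C_{b.Lip}(\R^{d})$ with Lipschitz
constant $L$, and set
\[
U_{t}(s,x)=\E_{t}[\varphi(x+\Delta_{t,s})].
\]

\textbf{Step 1: Deterministic bounds.} Let $\overline{v}(s,x)$ be the smallest
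and $\underline{v}(s,x)$ the largest real number such that
\begin{equation}
\underline{v}(s,x)\leq U_{t}(s,x)\leq\overline{v}(s,x)\quad\text{for all }t\geq0.
\label{env}
\end{equation}
They exist because $|U_{t}|\leq\|\varphi\|_{\infty}$ and inequalities pass to
limits. By Lemma \ref{third} and consistency,
\[
|U_{t}(s,x)-U_{t}(s',x')|\leq L\bigl(|x-x'|+(\kappa|s-s'|)^{1/2}\bigr),
\]
and the same estimate follows for $\overline{v}$ and $\underline{v}$. Thus both
functions are bounded and uniformly continuous, and both equal $\varphi$ at
$s=0$.

\textbf{Step 2: Viscosity inequalities.} Let $f\in C_{b}^{\infty}(\R^{d})$.
Expand $f(x+\Delta_{t,\delta})$ to second order about $x$. The linear term is
centered, the quadratic term is given by (\ref{quad}), and the remainder is
bounded by Lemma \ref{third}. Hence
\begin{equation}
\bigl|\E_{t}[f(x+\Delta_{t,\delta})]-f(x)-\delta G(D^{2}f(x))\bigr|
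\leq\tfrac{1}{2}\|D^{3}f\|_{\infty}(\kappa\delta)^{3/2}. \label{taylor}
\end{equation}

Now let $\psi\in C_{b}^{\infty}$ satisfy $\psi\geq\overline{v}$, with equality at
$(s,x)$, and let $0<\delta<s$. By (\ref{env}),
\[
\E_{t+\delta}[\varphi(y+\Delta_{t+\delta,s-\delta})]\leq\psi(s-\delta,y)
\quad\text{for all }y\in\R^{d}.
\]
Substitute $y=x+\Delta_{t,\delta}$ by Lemma \ref{subst}, apply $\E_{t}$, and use
(\ref{taylor}):
\[
U_{t}(s,x)\leq\E_{t}[\psi(s-\delta,x+\Delta_{t,\delta})]
\leq\psi(s-\delta,x)+\delta G(D_{x}^{2}\psi(s-\delta,x))+K\delta^{3/2}.
\]
Here $K$ depends only on $\psi$ and $\kappa$. The right side is a real number
that does not depend on $t$, so it is at least $\overline{v}(s,x)=\psi(s,x)$.
Subtracting $\psi(s-\delta,x)$, dividing by $\delta$ and letting
$\delta\downarrow0$, we find
\[
\partial_{s}\psi(s,x)\leq G(D_{x}^{2}\psi(s,x)).
\]
Thus $\overline{v}$ is a subsolution. Lemma \ref{subst} and (\ref{taylor}) are
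both two-sided. So the same lines, with the inequalities reversed and $-K$ in
place of $K$, show that $\underline{v}$ is a supersolution.

\textbf{Step 3: Comparison.} Theorem \ref{comp} gives
$\overline{v}\leq\underline{v}$. By (\ref{env}),
$U_{t}=\overline{v}=\underline{v}$ for every $t$. This common function is a
bounded solution of (\ref{heat}), so it is $u^{\varphi}$. Taking $x=0$ gives (1).
\end{proof}

\begin{remark}
\label{reading}\upshape
Definition \ref{defF} is the property that is used and established in the proof
in \cite{HJL}, although the definition stated there is Definition \ref{defB}. We
have shown that (2) and (3) imply both properties. For the converse the reference
to $(\E_{t})$ is necessary, as the following example shows.

Let $\Theta$ be the set of $[1,2]$-valued progressively measurable processes on
the Wiener space $(C_{0},(\mathcal{F}_{t}),P)$ with canonical process $W$. Let
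$\mathcal{H}$ consist of the bounded functions on $\Theta\times C_{0}$ that are
measurable for each fixed $\theta\in\Theta$, and put $\E_{0}=\sup_{\theta}E_{P}$.
For $t>0$, let $\mathcal{H}_{t}$ consist of those that are
$\mathcal{F}_{t}$-measurable for each $\theta$, and let $\E_{t}$ integrate out
the increments of $W$ after $t$, with $\theta$ fixed. Then $M=\int\theta\,dW$ is
a symmetric martingale satisfying (\ref{lind}). By (\ref{rep}) below, it
satisfies Definition \ref{defB} with $G(a)=\frac{1}{2}(4a^{+}-a^{-})$. But for
$t>0$ we have $\E_{t}[\Delta_{t,s}^{2}]=s$ on $\{\theta\equiv1\}$, whereas (3)
would require $4s$.
\end{remark}

We next recover \cite[Theorem 4.6]{HJL}, where the underlying space is a
$\bar{G}$-expectation space and (\ref{lind}) is not assumed. We use the
representation of Denis, Hu and Peng \cite{DHP}:
\begin{equation}
\E^{\bar{G}}[\xi]=\sup_{\theta}E[\xi(X^{\theta})],\quad
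X^{\theta}=\int_{0}^{\cdot}\theta_{r}\,dW_{r},\quad
\xi\in L_{\bar{G}}^{1}(\Omega). \label{rep}
\end{equation}
Here $W$ is a standard Brownian motion with filtration $(\mathcal{F}_{t})$. The
supremum is over progressively measurable $\theta$ with values in a compact set
of matrices $\Sigma$ such that
$\bar{G}(A)=\frac{1}{2}\sup_{\sigma\in\Sigma}\tr[\sigma\sigma^{T}A]$.

\begin{theorem}
\label{canon} On a $\bar{G}$-expectation space, let $M$ be a symmetric martingale
with $M_{0}=0$ and $M_{t}\in(L_{\bar{G}}^{2}(\Omega_{t}))^{d}$. Then (\ref{var})
implies (\ref{lind}). Consequently, conditions (1)--(3) of Theorem \ref{main} are
equivalent for $M$.
\end{theorem}

\begin{proof}
If the path of $W$ up to time $t$ is frozen, $\theta$ remains an admissible
control after $t$. So (\ref{rep}) gives
$E[\xi(X^{\theta})|\mathcal{F}_{t}]\leq\E_{t}[\xi](X^{\theta})$ for cylinder
functions $\xi$, and by density for all $\xi\in L_{\bar{G}}^{1}(\Omega)$. Hence
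$N_{t}=M_{t}(X^{\theta})$ is an $(\mathcal{F}_{t})$-martingale and
$|N_{t}|^{2}-\kappa t$ is a supermartingale. Thus $N=\int Z\,dW$ with
$|Z|^{2}\leq\kappa$. The Burkholder--Davis--Gundy inequality gives
$E[|N_{t+s}-N_{t}|^{4}]\leq Cs^{2}$, uniformly in $\theta$. By (\ref{rep}), the
truncations $\pi_{R}M_{t}$ are then Cauchy in $L_{\bar{G}}^{3}$ as
$R\rightarrow\infty$, and $\E[|\Delta_{t,s}|^{3}]\leq C's^{3/2}$. This is
(\ref{lind}).

The proofs of (1)$\Longrightarrow$(3) and (2)$\Longleftrightarrow$(3) above used
only square integrability, and (3) implies (\ref{var}). The last assertion
follows.
\end{proof}

The proof of Theorem \ref{main} also covers expectations that are not sublinear.
Let $\Et_{t}:\LL^{1}(\Omega)\rightarrow\LL^{1}(\Omega_{t})$ be maps with
$\Et_{t}[0]=0$ and
\begin{equation}
\Et_{t}[\Et_{t+s}[X]]=\Et_{t}[X],\qquad
\Et_{t}[X]-\Et_{t}[Y]\leq\E_{t}[X-Y]. \label{dom}
\end{equation}
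Let $\tilde{G}:\mathbb{S}(d)\rightarrow\R$ be monotonic and Lipschitz with
$\tilde{G}(0)=0$. Theorem \ref{comp} remains true with $\tilde{G}$ in place of
$G$; for this case we quote \cite[Appendix C, \S2]{P10}. Let
$\tilde{u}^{\varphi}$ be the bounded solution of the corresponding equation.

\begin{theorem}
\label{nonlin} Let $M$ be a symmetric martingale for $(\E_{t})$ that satisfies
(\ref{var}) and (\ref{lind}). Suppose that
$\Et_{t}[\frac{1}{2}\langle A\Delta_{t,s},\Delta_{t,s}\rangle]=\tilde{G}(A)s$ for
all $t,s,A$. Then
$\Et_{t}[\varphi(\Delta_{t,s})]=\tilde{u}^{\varphi}(s,0)$ for all $t,s\geq0$ and
$\varphi\in C_{b.Lip}(\R^{d})$.
\end{theorem}

\begin{proof}
By (\ref{dom}), $\Et_{t}$ is consistent and monotonic, commutes with the addition
of elements of $\LL^{1}(\Omega_{t})$, and is unchanged by the addition of
variables centered at $t$. Moreover
$|\Et_{t}[X]-\Et_{t}[Y]|\leq\E_{t}[|X-Y|]$. Lemma \ref{subst} and Steps 1--3 use
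no other property of the expectation, apart from the bounds of Lemma \ref{third}
for $\E_{t}$. They therefore apply with
$U_{t}(s,x)=\Et_{t}[\varphi(x+\Delta_{t,s})]$ and with $\tilde{G}$ in place of
$G$.
\end{proof}

\section{Reflection principle of $G$-Brownian motion}

Let $d=1$ and $G(a)=\frac{1}{2}(\bar{\sigma}^{2}a^{+}-\underline{\sigma}^{2}a^{-})$
with $0\leq\underline{\sigma}\leq\bar{\sigma}$. Let $B$ be the canonical process
on the $G$-expectation space. By (\ref{rep}), $\E=\sup_{P\in\mathcal{P}}E_{P}$,
where under each $P\in\mathcal{P}$ the process $B$ is a continuous martingale
with $d\langle B\rangle_{t}\leq\bar{\sigma}^{2}dt$.

Let $\tilde{G}$ be nondecreasing, with $\tilde{G}(0)=0$ and
$\tilde{G}(a)-\tilde{G}(b)\leq G(a-b)$. The choice $\tilde{G}=G$ is allowed.
Peng's $\tilde{G}$-expectation \cite[Chapter III, \S8]{P10} satisfies (\ref{dom})
and
\[
\Et_{t}[\varphi(B_{t+s}-B_{t})]=\tilde{u}^{\varphi}(s,0),\qquad
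\Et_{t}[\tfrac{a}{2}(B_{t+s}-B_{t})^{2}]=\tilde{G}(a)s.
\]
The following statement contains Theorems 5.5 and 5.10 of \cite{HJL}. We follow
the classical route through Tanaka's formula and Skorokhod's lemma
\cite[Chapter VI]{RY}, as that paper does. With Theorem \ref{nonlin}, the case of
$\tilde{G}$ needs no separate argument.

\begin{theorem}
Let $S_{t}=\sup_{r\leq t}B_{r}$, and let $L$ be the local time of $B$ at $0$.
Then $(S_{t}-B_{t},S_{t})_{t\geq0}$ and $(|B_{t}|,L_{t})_{t\geq0}$ have the same
finite-dimensional distributions under $\Et=\Et_{0}$.
\end{theorem}

\begin{proof}
Put $\phi_{\varepsilon}(x)=(-1)\vee(x/\varepsilon)\wedge1$ and
$M^{\varepsilon}=-\int_{0}^{\cdot}\phi_{\varepsilon}(B_{r})\,dB_{r}$. Under
$P\in\mathcal{P}$, Tanaka's formula bounds the mean local time of $B$ on $[0,T]$,
at any level, by $E_{P}[|B_{T}|]$. As in \cite[Theorem 5.2]{HJL}, the occupation
times formula then gives
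\begin{equation}
E_{P}\Bigl[\int_{0}^{T}I_{\{|B_{r}|<\varepsilon\}}\,d\langle B\rangle_{r}\Bigr]
\leq2\varepsilon\bar{\sigma}\sqrt{T}. \label{occ}
\end{equation}
So $M_{t}^{\varepsilon}$ converges in $L_{G}^{2}(\Omega_{t})$. The limit $M$ is a
symmetric martingale, equal under each $P$ to
$-\int_{0}^{\cdot}\mathrm{sgn}(B_{r})\,dB_{r}$.

By It\^{o}'s formula, the two variables
\[
(M_{t+s}^{\varepsilon}-M_{t}^{\varepsilon})^{2}
-\int_{t}^{t+s}\phi_{\varepsilon}(B_{r})^{2}\,d\langle B\rangle_{r}
\quad\text{and}\quad
(B_{t+s}-B_{t})^{2}-\int_{t}^{t+s}d\langle B\rangle_{r}
\]
are It\^{o} integrals over $[t,t+s]$, and hence are centered at $t$. Subtract
them and let $\varepsilon\downarrow0$, using (\ref{occ}). This shows that
$\Delta_{t,s}^{2}-(B_{t+s}-B_{t})^{2}$ is centered at $t$. Therefore $M$
satisfies (\ref{var}), and $\Et_{t}[\frac{a}{2}\Delta_{t,s}^{2}]=\tilde{G}(a)s$.
By Theorems \ref{canon} and \ref{nonlin},
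$\Et_{t}[\varphi(\Delta_{t,s})]=\tilde{u}^{\varphi}(s,0)$. Conditioning backwards
with Lemma \ref{subst} for $\Et_{t}$, we conclude that $M$ and $B$ have the same
finite-dimensional distributions under $\Et$.

Under each $P$, Tanaka's formula and Skorokhod's lemma give
\[
|B_{t}|=L_{t}-M_{t},\qquad L_{t}=\sup_{r\leq t}M_{r}.
\]
Thus $(|B|,L)$ is obtained from $M$ exactly as $(S-B,S)$ is obtained from $B$. If
the suprema are replaced by maxima over a grid of $[0,T]$ with mesh $\mu$, the
two distributions agree by the previous paragraph. For $X=B$ or $X=M$, the
Burkholder--Davis--Gundy inequality gives
\[
\sup_{P\in\mathcal{P}}E_{P}\Bigl[\max_{i}\sup_{t_{i}\leq r\leq t_{i+1}}
|X_{r}-X_{t_{i}}|^{4}\Bigr]\leq CT\mu.
\]
So the grid maxima converge to the suprema in $L_{G}^{1}(\Omega)$. By
(\ref{dom}), the equality of distributions passes to the limit.
\end{proof}

\end{document}
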